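\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\rr{\mathbb R}
\def\qq{\mathbb Q}
\def\kk{\mathbb K}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\ii{\mathrm{i}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Algebraic sequences which count irrational tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

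\begin{abstract}
We classify the sequences with algebraic generating functions which count
tilings of a strip with irrational tiles; equivalently, we find all algebraic
\emph{diagonals of $\nn$-rational generating functions}. The criterion involves
only the dominant singularities, and extends the Berstel--Soittola theorem from
rational to algebraic functions. We apply it to factorial ratios, Catalan
numbers and critical exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Which sequences of nonnegative integers have a formula without subtraction?
For sequences with a rational generating function (GF), this question has a
classical answer. Denote by $\cR_k$ the class of \emph{$\nn$-rational} GFs.
These are built from $0,x_1,\ldots,x_k$ by sums, products, and the operation
$G\mapsto 1/(1-G)$, applied when $G$ has no constant term. The
\emph{$m$-sections} of a sequence $f(n)$ are the sequences $f(mn+i)$,
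$0\le i<m$; we use the same name for their GFs. A singularity of a GF is
\emph{dominant} if it lies on the circle of convergence.

\begin{thm}[Berstel, Soittola, see~\cite{BR,Soi}]\label{t:BS}
A rational {\rm GF} $F\in\nn[[x]]$ is $\nn$-rational if and only if, for some
$m\ge1$, every $m$-section of $F$ is a polynomial or has exactly one dominant
singularity.
\end{thm}

Garrabrant and Pak~\cite{GP} studied a much larger class. Fix $\ve\ge0$ and a
finite set of polygonal tiles of height~$1$, whose side lengths may be
irrational. The number $f(n)$ of tilings of the rectangle $[1\times(n+\ve)]$
with translates of these tiles is called a \emph{tile counting function}, and
the set of such functions is denoted by~$\cF$. They proved that $\cF$ consists
of the diagonals
$$
f(n)\,=\,[x_1^n\cdots x_k^n]\,G,\qquad G\in\cR_k,\quad k\ge1,
$$
and also of the multiple sums of products of binomial coefficients with no
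signs. They left open the problem of recognizing members of~$\cF$, and did not
expect an analogue of Theorem~\ref{t:BS}, see~\cite[$\S$11.7]{GP}.

To see the difficulty, let $C_n=\frac1{n+1}\binom{2n}{n}$ be the Catalan
numbers, and consider four sequences with algebraic GFs:
$$
(\ast)\qquad\quad n\,C_n\,,\qquad C_n\,,\qquad (n+2)\,C_n\,,\qquad
\frac{(30n)!\;n!}{(15n)!\,(10n)!\,(6n)!}\,.
$$
The first is $\binom{2n}{n+1}$, so it is in~$\cF$. The second is
$\binom{2n}{n}-\binom{2n}{n+1}$, and was conjectured in~\cite{GP} not to be
in~$\cF$. The third is $2\binom{2n}{n}-\binom{2n}{n+1}$, and it is again
unclear whether the minus sign can be avoided. The fourth is due to Chebyshev,
and the usual proof of its integrality goes one prime at a time.

\smallskip

In this paper we solve the problem for all algebraic GFs. Let
$F=\sum f(n)x^n\in\nn[[x]]$ be algebraic, with exactly one dominant
singularity~$\rho$. Near $\rho$, it is a Laurent series in $(1-x/\rho)^{1/e}$;
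the least such $e\ge1$ is the \emph{ramification index}. We have
$$
f(n)\,\sim\,A\,\rho^{-n}n^{\al}\qquad\text{for some}\quad A>0,\ \
\al\in\tfrac1e\,\zz\,.
$$
We call such a GF \emph{admissible} if
$$
e\in\{1,2,4,8,\ldots\}\qquad\text{and}\qquad \al\,\ge\,-\frac1e\,.
$$

\begin{mthm}\label{t:main}
Let $f:\nn\to\nn$ have an algebraic {\rm GF}~$F$. Then $f\in\cF$ if and only
if, for some $m\ge1$, every $m$-section of $F$ is a polynomial or is admissible.
\end{mthm}

For $e=1$ the singularity is a pole and the inequality is automatic, so the
condition becomes that of Theorem~\ref{t:BS}. In general, the inequality says
that the differential $F(x)\,dx$ does not vanish at the dominant point of the
Riemann surface of~$F$. Nothing is required of the other singularities, the
other branches, or the arithmetic of~$\rho$. Of the four sequences in~$(\ast)$,
all but the second are in~$\cF$.

The two directions have different proofs. For necessity, we obtain a complete
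asymptotic expansion for every $f\in\cF$, and then derive the inequality by
reduction modulo primes. Sufficiency is the larger part. We write $F$ as the
constant term of a fraction whose denominator has a positive form, and whose
numerator has coefficients of both signs but is positive at a single critical
point. We then prove a Positivstellensatz (Theorem~\ref{t:pos}), which says
that positivity at this one point is enough. Its proof leaves the algebraic
world: the signs are removed with the help of Ramanujan's series for~$4/\pi$.

\smallskip

Section~\ref{s:def} collects notation and standard tools, and
Section~\ref{s:app} gives applications. We prove necessity in
sections~\ref{s:dyadic} and~\ref{s:nec}, and sufficiency in
sections~\ref{s:pos}--\ref{s:suf}. Earlier work and the origins of the methods
are discussed in Section~\ref{s:fin}.

\section{Definitions and notation}\label{s:def}

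\subsection{Basic notation}
We write $\nn=\{0,1,\ldots\}$ and $z^c=z_1^{c_1}\cdots z_d^{c_d}$. The
coefficient of $z^c$ in $G$ is $[z^c]\,G$, and the constant term with respect
to variables $v$ is $\CT_v G$. A sequence has a property \emph{eventually} if
it agrees for large $n$ with a sequence which has this property.

From~\cite{GP} we use the description of $\cF$ by diagonals (Main Theorem~3.4
there), by finite sums of binomial multisums (Theorem~4.1), and closure under
addition (Corollary~3.5). We also use Lemmas~7.3 and~7.4: if $f:\nn\to\nn$
satisfies $f(n)=[x_1^{Mn}\cdots x_k^{Mn}]\,G$ for all $n\ge1$, where $M\ge1$
and $G\in\cR_k$, then $f\in\cF$.

\subsection{Semilinear sets}
A subset of $\zz^d$ is \emph{semilinear} if it is a finite union of sets
$c+\nn c_1+\ldots+\nn c_l$. Semilinear sets are closed under Boolean operations
and under images and preimages by integer affine maps. The union can always be
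chosen disjoint, with linearly independent \emph{periods} $c_1,\ldots,c_l$ in
each piece~\cite{ES}; we call such pieces \emph{free}. Thus the characteristic
series of a semilinear subset of $\nn^d$ is $\nn$-rational. By Parikh's
theorem, the support of an $\nn$-rational GF is semilinear.

\begin{lemma}\label{l:semi}
Let $G\in\cR_k$, let $S\subset\nn^{1+k}$ be semilinear, and suppose that
$f(n)=\sum_{c:\,(n,c)\in S}\,[t^c]\,G$ is finite for all~$n$. Then $f\in\cF$.
\end{lemma}

\begin{proof}
Restrict $c$ to the support of~$G$. Then $S$ has finite fibers over~$n$, so all
its periods have positive first coordinate. Hence there is an $M$ with
$c_i\le Mn$ on $S$, for $n\ge1$. Let $\chi(x,t)$ be the characteristic series
of the set of vectors $(Mn,Mn-c_1,\ldots,Mn-c_k)$, where $(n,c)\in S$ and
$n\ge1$. Then $f(n)=[x^{Mn}t_1^{Mn}\cdots t_k^{Mn}]\,\chi G$ for all $n\ge1$.
\end{proof}

It follows that $\cF$ is closed under shifts, sections, and changes of finitely
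many values within~$\nn$. Also, $f\in\cF$ whenever all $m$-sections of $f$ are
in~$\cF$.

\subsection{Algebraic functions}\label{ss:alg}
Let $F$ be algebraic. By singularity analysis~\cite[$\S$VII.7]{FS}, a term
$c\,(1-x/\xi)^s$, $s\notin\nn$, at a dominant singularity~$\xi$ contributes to
the asymptotic expansion of $f(n)$ the term $c\,\xi^{-n}n^{-s-1}/\Gamma(-s)$,
multiplied by a series in $1/n$ with constant term~$1$. Asymptotic expansions
in the functions $\xi^{-n}n^\al(\log n)^\be$ are unique. Therefore, if $f$ has
a nonzero asymptotic expansion
\begin{equation}\label{e:exp}
f(n)\,\approx\,\la^n\sum_{\al,\be}c_{\al\be}\,n^\al(\log n)^\be
\end{equation}
with constant coefficients, then $1/\la$ is the only dominant singularity
of~$F$, and $e$ is the least common denominator of the exponents $\al$ which
occur.

\subsection{Residues}\label{ss:res}
We need the multivariate Lagrange formula in the following form
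(see~\cite{Good,AY}). Let $g,\Phi_1,\ldots,\Phi_r$ be holomorphic near a closed
polydisc $\{|T_j|\le\de_j\}$, and let $|\Phi_j|<\de_j$ on it. Then $\Phi$ has a
unique fixed point $T^\circ$ in the polydisc, and
\begin{equation}\label{e:good}
\CT_T\,\frac{g(T)}{\prod_j\bigl(1-\Phi_j(T)/T_j\bigr)}\,=\,
\frac{g(T^\circ)}{\det\bigl(I-\partial\Phi(T^\circ)\bigr)}\,,
\end{equation}
where the constant term is taken on the torus $|T_j|=\de_j$.

\section{Applications}\label{s:app}

\subsection{Factorial ratios}
The first application gives a combinatorial interpretation for all integral
factorial ratios of height one. These form three infinite families and 52
sporadic sequences~\cite{Bob}, one of which is Chebyshev's.

\begin{cor}
Let $a_1,\ldots,a_r,b_1,\ldots,b_{r+1}$ be positive integers with
$\sum a_i=\sum b_j$. If $f(n)=\prod_i(a_in)!\big/\prod_j(b_jn)!$ is an integer
for all~$n$, then $f\in\cF$.
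\end{cor}

\begin{proof}
The GF is algebraic by~\cite[Theorem~1]{RV}. By Stirling's series and
$\S$\ref{ss:alg}, it is admissible, with $e=2$ and $\al=-1/2$.
\end{proof}

\subsection{Exponents}
A rational number is \emph{dyadic} if its denominator is a power of two.

\begin{cor}\label{c:exp}
The numbers $\al$ for which some $f\in\cF$ with an algebraic {\rm GF} satisfies
$f(n)\sim A\la^nn^\al$ are exactly the nonnegative dyadic rationals, together
with $-\frac12,\,-\frac14,\,-\frac18,\ldots$
\end{cor}

\begin{proof}
The sections of $f$ have the same exponent~$\al$. If $-1/e\le\al<0$ and
$e\al\in\zz$, then $\al=-1/e$. Conversely, if $\al$ is on the list and has
denominator~$e$, then $(1-e^2x)^{-1-\al}\in\nn[[x]]$ is admissible.
\end{proof}

In particular, $\al=-3/2$ does not occur. So the Catalan, Motzkin and
Schr\"oder numbers are not in~$\cF$, which confirms~\cite[Conjecture~4.6]{GP}.
On the other hand, $\al=-1/4$ does occur, so the prediction
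in~\cite[Conjecture~4.5]{GP} that $2\al\in\zz$ is false.

\begin{Example}
The leading asymptotics does not determine membership. The coefficients of
$$
(1-16x)^{-1/2}+(1-16x)^{-1/4}\qquad\text{and}\qquad (1-9x)^{-1}+(1-9x)^{-1/3}
$$
are not in $\cF$, although they are asymptotic to $4^n\binom{2n}{n}$ and~$9^n$.
The coefficients of
$$
(1-16x)^{-3/4}+(1-16x)^{-1/4}\qquad\text{and}\qquad (1-10x)^{-1}+(1-9x)^{-1/3}
$$
are in~$\cF$.
\end{Example}

\subsection{Rational functions}
Comparing theorems~\ref{t:BS} and~\ref{t:main}, we see that irrational tiles
produce no new rational GFs. This answers the question in~\cite[$\S$11.7]{GP}.

\begin{cor}
If $f\in\cF$ has a rational {\rm GF}, then this {\rm GF} is $\nn$-rational.
\end{cor}

\section{Tile counting functions have dyadic exponents}\label{s:dyadic}

\noindent
The result of this section holds for all $f\in\cF$, algebraic or not.

\begin{lemma}\label{l:dyadic}
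For every $f\in\cF$ there are $m$ and $N$, such that each $m$-section of $f$ is
eventually zero or has a nonzero asymptotic expansion~\eqref{e:exp}. Here $\al$
runs over a subset of $2^{-N}\zz$ bounded above, and $\be$ over a finite subset
of~$\nn$.
\end{lemma}

\subsection{Elementary functions}\label{ss:elem}
Let $A_1,\ldots,A_l$ generate the group $\zz^d$, $d\ge1$, and suppose that
$\<A_j,\nu\>>0$ for some $\nu\in\rr^d$ and all~$j$. Let $b\in\zz^d$ be a
combination of all the $A_j$ with strictly positive rational coefficients.
Split the indices $j$ into blocks of size one or two. Let $K_i(z)$ be the sum
of $z^{A_j}$ over the $i$-th block, and let $Q=\prod_i(1-K_i)$. For
$c\in\zz^d$, we call
$$
g_c(n)\,=\,[z^{nb+c}]\,\frac1Q\,=\sum_{w\in\nn^l,\ Aw=nb+c}B(w)
$$
an \emph{elementary function}. Here $Aw=\sum w_jA_j$, and $B(w)$ is the product
of $\binom{w_j+w_{j'}}{w_j}$ over the blocks $\{j,j'\}$ of size two. Sections
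of elementary functions are elementary.

\begin{lemma}\label{l:elem}
For every $f\in\cF$ there is an $m$, such that each $m$-section of $f$ is
eventually a finite sum of elementary functions.
\end{lemma}

\begin{proof}
Write $f$ as a finite sum of binomial multisums, and split their ranges of
summation into free pieces. This expresses $f(n)$ as a finite sum of functions
\begin{equation}\label{e:piece}
\sum_{k\in\nn^s,\ \ell(k)=n}\ \prod_{i=1}^r\binom{\be_i(k)+\ga_i(k)}{\be_i(k)},
\end{equation}
where $\ell,\be_i,\ga_i$ are affine functions with coefficients in~$\nn$. If
$\be_i$ is constant, then the $i$-th factor counts the points of $\nn^{\be_i}$
with coordinate sum at most $\ga_i(k)$. We then replace this factor by new
summation indices and split again; we do the same if $\ga_i$ is constant. By
induction on~$r$, we may assume that all $\be_i$ and $\ga_i$ are nonconstant.
The pieces with $s=0$ are eventually zero. Since the sums are finite, all
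linear coefficients $\ell_j$ of $\ell$ are positive.

Let $\be^{(j)},\ga^{(j)}\in\nn^r$ be the vectors of coefficients of~$k_j$.
Then~\eqref{e:piece} is the coefficient of
$x^{n-\ell(0)}y^{\be(0)}\bar y^{\ga(0)}$ in
$$
\prod_{j=1}^s\frac1{1-x^{\ell_j}y^{-\be^{(j)}}\bar y^{-\ga^{(j)}}}\ \,
\prod_{i=1}^r\frac1{1-y_i-\bar y_i}\,.
$$
The exponents in the denominators lie in an open half-space and generate
$m\zz\times\zz^{2r}$, where $m=\gcd(\ell_1,\ldots,\ell_s)$. The vector
$(1,0,\ldots,0)$ is a strictly positive combination of all of them, since every
$y_i$ and $\bar y_i$ occurs in the first product. So each $m$-section
of~\eqref{e:piece} is zero or elementary. Now take a common multiple of the
numbers~$m$.
\end{proof}

Some multiple of $b$ equals $Aw$ with all $w_j\ge1$, and $A\zz^l=\zz^d$. So
every finite subset of $\zz^d$ is moved into $A\nn^l$ by adding a suitable
vector $n_0b$, $n_0\in\nn$. Since $B(w)$ is nondecreasing in each coordinate,
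for all $c,c'\in\zz^d$ there is an $n_0\in\nn$ with
\begin{equation}\label{e:shift}
g_{c'}(n)\,\le\,g_c(n+n_0)\qquad\text{for all } n.
\end{equation}

\begin{lemma}\label{l:crit}
There is a point $\zeta\in\rr_{>0}^d$ with all $K_i(\zeta)\le1$, such that
$g_c(n)\ge\la^nn^{-C}$ for $\la=\zeta^{-b}$, some constant $C$, and all
large~$n$.
\end{lemma}

\begin{proof}
Maximize $z^b$ over positive $z$ with all $K_i(z)\le1$. In logarithmic
coordinates this is a strictly feasible convex problem. Its superlevel sets are
compact by the assumption on~$b$, since all $z^{A_j}\le1$. Let $\zeta$ be a
maximizer and $p_j=\zeta^{A_j}$. The Karush--Kuhn--Tucker conditions give
$b=Aw^*$, where $w^*_j=\mu_ip_j$ for $j$ in the $i$-th block, $\mu_i\ge0$, and
$\mu_i=0$ unless $K_i(\zeta)=1$.

The vectors $nb+c-A\lfloor nw^*\rfloor$ form a finite set, which can be moved
into $A\nn^l$ as above. So for all large $n$ there is a $w\in\nn^l$ with
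$Aw=nb+c$ and $w=nw^*+O(1)$. By Stirling's formula,
$B(w)\prod p_j^{w_j}\ge n^{-C}$, while $\prod p_j^{w_j}=\zeta^c\la^{-n}$.
\end{proof}

\subsection{Fiber integrals}
The following fact is standard.

\begin{lemma}\label{l:fiber}
Let $H$ be smooth on $[0,1]^M$. As $\de\to0$, the integral of
$H\,d\log y_1\cdots d\log y_{M-1}$ over $\{y_1\cdots y_M=\de\}$ has an
asymptotic expansion in the functions $\de^j(\log\de)^\be$, where $j\in\nn$ and
$0\le\be<M$.
\end{lemma}

\begin{proof}
Apply Taylor's formula of order $N$ in each variable. This writes $H$ as a sum
of products of a monomial in some of the variables, with exponents less
than~$N$, and a function of the other variables which is $O(\prod y_i^N)$. The
integral of such a product is the multiplicative convolution on $(0,1]$ of the
integrals of its two factors. The first is a combination of the functions
$\de^j(\log\de)^\be$ with $j<N$, and the second is a function
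$\varrho(\de)=O(\de^{N-1/2})$. If both factors are present, write
$$
\int_\de^1(\de/s)^j\bigl(\log(\de/s)\bigr)^\be\varrho(s)\,\frac{ds}s\ =\
\int_0^1\ -\ \int_0^\de .
$$
The first term is $\de^j$ times a polynomial in $\log\de$, and the second is
$O(\de^{N-1/2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:dyadic}}
By lemmas~\ref{l:elem} and~\ref{l:crit}, it suffices to expand $\la^{-n}g_c(n)$
as in~\eqref{e:exp}, with coefficients periodic in~$n$. The lower bound in
Lemma~\ref{l:crit} then shows that the expansion is nonzero on every residue
class.

\smallskip\noindent
\emph{Step 1: localization.} Put $\ve=1/n$, and apply Cauchy's formula on the
torus $z=\zeta\exp(-\ve\nu+\ii\theta)$. By a partition of unity, we may restrict
$\theta$ to a small neighborhood of a point~$\theta^\circ$. Let $I$ be the set
of blocks with $K_i(\zeta e^{\ii\theta^\circ})=1$. In these blocks the $p_j$
sum to~$1$, and all $\<A_j,\theta^\circ\>\in2\pi\zz$. After moving
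$\theta^\circ$ to the origin, its contribution to $\la^{-n}g_c(n)$ is
$e^{-\ii n\<b,\theta^\circ\>}Z(\ve)$, where
$$
Z(\ve)\,=\,\int_{\rr^d}\chi(\theta,\ve)\,e^{-\ii\<b,\theta\>/\ve}\,
\prod_{i\in I}\frac1{1-K_i}\ d\theta\,,
$$
and $\chi$ is smooth with small support in~$\theta$.

If the $i$-th block is $\{j,j'\}$, define linear forms
$u_i=\<p_jA_j+p_{j'}A_{j'},\theta\>$ and $v_i=\<A_j-A_{j'},\theta\>$. Then
$1-K_i=D_i(u_i,v_i,\ve)$ for an entire function
$$
D_i(u,v,\ve)\,=\,c_1\ve-\ii u+c_2v^2+\ldots,\qquad c_1,c_2>0.
$$
The omitted terms have weight at least $3$, if $u,v,\ve$ have weights $2,1,2$.
For a block $\{j\}$ the same holds with $u_i=\<A_j,\theta\>$ and $v_i=0$, after
adding $v^2$ to~$D_i$.

\smallskip\noindent
\emph{Step 2: scales.} Choose a smooth function $\psi$ on $\rr^3$, with compact
support in a small punctured neighborhood of~$0$, such that
$\int_0^\infty\psi(u/\tau^2,v/\tau,\ve/\tau^2)\,d\tau/\tau=1$ away from~$0$.
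The function
$$
\psi_i(\tau;U,V,E)\,=\,\psi(U,V,E)\,\tau^2\big/D_i(\tau^2U,\tau V,\tau^2E)
$$
is smooth for $\tau\in[0,1]$ and $E\ge0$. For small $\ve$ we obtain
\begin{gather*}
Z(\ve)\,=\,\int_{[\sqrt\ve,1]^I}Y(\tau,\ve)\,\prod_{i\in I}\frac{d\tau_i}{\tau_i^3}\,,
\qquad\text{where}\\
Y(\tau,\ve)\,=\,\int_{\rr^d}\chi(\theta,\ve)\,e^{-\ii\<b,\theta\>/\ve}\,
\prod_{i\in I}\psi_i\Bigl(\tau_i;\frac{u_i}{\tau_i^2},\frac{v_i}{\tau_i},
\frac{\ve}{\tau_i^2}\Bigr)\,d\theta\,.
\end{gather*}
Split the region $0<\ve\le\tau_i^2\le1$ into chambers, according to the order
of the numbers $\tau_i,\tau_i^2$, and fix one chamber. By a \emph{ratio} we
mean the quotient of two of the numbers $\ve,\tau_i,\tau_i^2,1$, the smaller
over the larger.

Give the forms $u_i$, $v_i$ and the coordinates of $\theta$ the \emph{scales}
$\tau_i^2$, $\tau_i$ and~$1$. Choose among these forms a basis
$L_1,\ldots,L_d$ greedily, in increasing order of scale, and let $s_j$ be the
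scale of~$L_j$. Each of our forms is then a combination of those $L_j$ whose
scale is at most its own. Substitute $L_j=s_jX_j$, and write
$\<b,\theta\>=\sum b_jL_j$. The function $\chi\prod\psi_i$ becomes a smooth
function $\Psi$ of $X$ and of the ratios, regarded as independent variables
in~$[0,1]$. Its support in $X$ is uniformly bounded, because each $X_j$ is an
argument of $\chi$ or of some~$\psi_i$. Up to a constant factor,
$$
Y\,=\,s_1\cdots s_d\ \widehat\Psi\bigl(b_1s_1/\ve,\ldots,b_ds_d/\ve\bigr).
$$
Let $s_0$ be the largest $s_j$ with $b_j\ne0$. The Fourier transform
$\widehat\Psi$ decays rapidly with all its derivatives, and is evaluated at
$s_0/\ve$ times the vector $(b_js_j/s_0)_j$, which is bounded away from~$0$.
Thus $Y/(s_1\cdots s_d)$ is a smooth function of the ratios, and vanishes to
infinite order at $\ve/s_0=0$.

If $b$ is not in the span of the $A_j$ from the blocks in~$I$, then $s_0=1$ in
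every chamber, and $Z(\ve)$ decays faster than every power of~$\ve$. Otherwise
$b$ is a rational combination of these~$A_j$, so the factor
$e^{-\ii n\<b,\theta^\circ\>}$ is periodic in~$n$.

\smallskip\noindent
\emph{Step 3: powers of two.} In the coordinates $t_0=-\log\ve$ and
$t_i=-\log\tau_i$, the chamber is a pointed polyhedral cone. Its walls have the
form $t_i=0$, $t_i=t_j$ or $t_i=2t_j$. On an extreme ray, any two nonzero
coordinates are linked by a chain of such equations, since otherwise one linked
class could be rescaled independently of the rest. So their quotient is a power
of two. As $t_0$ is the largest coordinate, all extreme rays have integer
generators with the same value $t_0=2^N$.

Triangulate the cone without new rays. On each simplicial cone, let
$-\log y_1,\ldots,-\log y_M$ be the coordinates with respect to its generators.
Then $y\in(0,1]^M$, we have $\ve=(y_1\cdots y_M)^{2^N}$, and every ratio is a
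monomial in $y$ with exponents in~$\nn$. The contribution of this cone to
$Z(\ve)$ is therefore an integer power of $\ve$ times an integral as in
Lemma~\ref{l:fiber}, with $\de=\ve^{1/2^N}$. This gives the expansion. \qed

\section{Algebraic tile counting functions are admissible}\label{s:nec}

\noindent
Here we prove the ``only if'' part of Main Theorem~\ref{t:main}. By
lemmas~\ref{l:dyadic} and~\ref{l:elem}, together with $\S$\ref{ss:alg}, it
reduces to the following statement about each section.

\begin{lemma}\label{l:cartier}
Let $f$ be eventually a finite sum of elementary functions. Suppose that its
{\rm GF} $F$ is algebraic, with one dominant singularity $\rho$, of
ramification index $e=2^k\ge2$. Then $\al\ge-1/e$.
\end{lemma}

The plan is to find a combination of the shifted functions $g_{c'}$ whose GF
grows at least like $(1-x/\rho)^{-1+1/e}$, and then to use~\eqref{e:shift}.

\subsection{Reduction modulo primes}
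For an elementary function, let $G_c=\sum_{n\in\zz}g_c(n)x^n$. This series has
finitely many negative powers of~$x$, and $F$ is a finite sum of such series
plus a Laurent polynomial. For a prime $p$, put
$\Lambda_p\bigl(\sum a_nx^n\bigr)=\sum a_{pn}x^n$. From
$1/Q(z)\equiv Q(z)^{p-1}/Q(z^p)$ modulo~$p$, we get
$$
\Lambda_p(x^iG_c)\,\equiv\,\sum_{c'\in\zz^d}
\bigl([z^{c-ib-pc'}]\,Q^{p-1}\bigr)\,G_{c'}\pmod p.
$$
For $0\le i\le p$, the vectors $c'$ which contribute lie in a finite set
independent of~$p$. Let $W_1,\ldots,W_r$ be the resulting series $G_{c'}$, for
all summands of~$F$, together with $1$ and~$x$. Then:

\smallskip
\noindent
(W1) \ for all large $p$ and $0\le i\le p$, the series $\Lambda_p(x^iF)$ is a
linear combination of the $W_j$ modulo~$p$;

\noindent
(W2) \ the coefficients of each $W_j$ are $O(\rho^{-n}n^\al)$,
by~\eqref{e:shift}.

\subsection{Proof of Lemma~\ref{l:cartier}}
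Put $t=(1-x/\rho)^{1/e}$. Let $\kk\subset\mathbb C$ be a number field which
contains $\rho$ and the coefficients of the expansion of $F$ in~$t$. Let $X$ be
the smooth projective curve with function field $\kk(x,F)$. The expansions of
$F$ at $0$ and at $\rho$ define two points of~$X$, with formal local parameters
$x$ and~$t$. At the second point, write
$$
\omega\,=\,F\,\frac{dx}x\,=\,-\frac{e\,t^e}{1-t^e}\,F\,\frac{dt}t\,=\,
\sum_j\ga_j\,t^j\,\frac{dt}t\,.
$$
Since $e$ is even and minimal, $\ga_a\ne0$ for some odd~$a$.

Let $D$ be an effective divisor which bounds the poles of both $\omega$
and~$x$. Let $U_1\,dx/x,\ldots,U_s\,dx/x$ be a basis of the space of
differentials with poles bounded by~$2D$, and let $\ell_i\in\kk$ be the
coefficient of $t^0dt$ in $U_i\,dx/x$. Discard finitely many primes of~$\kk$.
At the other primes, $X$ has good reduction, the basis reduces to a basis, $x$
and $t$ remain local parameters, the expansions commute with reduction by
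Eisenstein's theorem, and $\rho$, $\ga_a$ are units.

Recall that the Cartier operator on differentials in characteristic $p$ is
given by the same formula
$$
\mathcal C\Bigl(\sum a_j\,u^j\,\frac{du}u\Bigr)\,=\,\sum a_{pj}^{1/p}\,u^j\,\frac{du}u
$$
in every local parameter~$u$, at every point (see e.g.~\cite{Bri}). As $a$ is
coprime to~$e$, there are infinitely many primes $p\equiv a$ modulo~$e$. Take
such a large~$p$, reduce at a prime of $\kk$ above it, and consider
$$
\omega_p\,=\,\mathcal C\bigl((1-x/\rho)^{(p-a)/e}\,\omega\bigr)\,=\,
\mathcal C\bigl(t^{p-a}\omega\bigr).
$$
The argument of $\mathcal C$ has poles bounded by $(p+1)D$, so $\omega_p$ has
poles bounded by~$2D$. Its coefficient of $t^0dt$ is $\ga_a^{1/p}\ne0$.
By~(W1), its expansion at the origin is a linear combination of the
$W_j\,dx/x$. Therefore, the linear system
$$
\sum_i\xi_i\,U_i(x)\,=\,\sum_j\xi'_j\,W_j(x),\qquad \sum_i\xi_i\,\ell_i\,=\,1
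$$
in the finitely many unknowns $\xi_i,\xi_j'$ is solvable modulo infinitely many
primes. It is then solvable over~$\kk$. Indeed, otherwise a finite combination
of its equations would read $0=1$, and would do so modulo almost all primes.

Take a solution and put $U=\sum\xi_iU_i\in\kk(x,F)$. The coefficient of $t^0dt$
in $U\,dx/x$ is nonzero, so $U$ has order at most $1-e$ in~$t$. Hence
$|U(x)|\ge c\,(1-x/\rho)^{-1+1/e}$ as $x\uparrow\rho$, for some $c>0$. If
$\al<-1/e$, then (W2) gives $U(x)=o\bigl((1-x/\rho)^{-1+1/e}\bigr)$, a
contradiction. \qed

\section{Positivity at one point is enough}\label{s:pos}

\noindent
We now turn to sufficiency. This section provides the tool for removing signs.

\subsection{Tight series}
Fix variables $z=(z_1,\ldots,z_d)$ and a point $\zeta\in\rr_{>0}^d$. We work
with series $\sum_{c\in\zz^d}a_cz^c$ which have integer coefficients and
converge absolutely near~$\zeta$. An \emph{expression} is built from $0$ and
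the Laurent monomials $z^c$ by sums, products, and the operation
$a\mapsto1/(1-a)$. It is \emph{valid} at $\zeta$ if the last operation is
applied only when $a(\zeta)<1$. This is an open condition on~$\zeta$. Let $\cE$
be the set of series given by valid expressions.

Let $\cT^+$ be the set of series $\CT_vR(z,v)$, where $v$ is a list of new
variables and $R$ is an expression valid at some point $(\zeta,v^*)$. Using
disjoint lists of variables, we see that $\cT^+$ is closed under sums and
products. The elements of the ring $\cT=\cT^+-\cT^+$ are called \emph{tight}
at~$\zeta$.

\begin{thm}\label{t:pos}
Let $K_0,\ldots,K_s\in\cE$ satisfy $K_i(\zeta)=1$. Suppose that the monomials
$z^c$ which occur in them have $\zeta^c<1$, and that their exponents generate
the group $\zz^d$, $d\ge1$. Let $J$ be the ideal of $\cT$ generated by all
$1-K_i$. Then every $H\in\cT$ with $H(\zeta)>0$ belongs to $\cT^++J$.
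\end{thm}

We start with some formal properties. By a \emph{binomial series} we mean a
power series
$$
\sum_{k\in S}\,2^{\de(k)}\,t^{\ga(k)}\prod_i\binom{\al_i(k)}{\be_i(k)}\,,
$$
where $S$ is semilinear, and $\al_i,\be_i,\ga,\de$ are integer affine
functions, nonnegative on~$S$. Nonnegative affine factors can be included by
adding summation indices. The \emph{majorant} of the series is obtained by
replacing each binomial coefficient with $2^{\al_i(k)}$.

\begin{lemma}\label{l:formal}
$(a)$ If $H\in\cE$, and $P$ is a Laurent polynomial with $0\le P\le H$
coefficientwise, then $H-P\in\cE$. The same holds for $\cT^+$.

$(b)$ If $R(z,v)$ is valid at $(\zeta,1)$, then $R(z,1)-\CT_vR\in\cT^+$.

$(c)$ Let $R(z,t)$ be an expression with no negative powers of the
variables~$t_j$. Let $a_j,a_j'\in\cE$ be such that $R(z,a)$ and $R(z,a')$ are
valid. Then $R(z,a)-R(z,a')=\sum_j(a_j-a_j')R_j$ for some $R_j\in\cE$.

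$(d)$ A binomial series whose majorant converges at $t^*$ equals $\CT_vR(t,v)$,
where $R$ is valid at $(t^*,1)$, has no negative powers of~$t$, and $R(t,1)$ is
the majorant.

$(e)$ If $a,b\in\cE$ and $a(\zeta)+b(\zeta)<1$, then $1/(1-a+b)\in\cE-\cE$.
\end{lemma}

\begin{proof}
$(a)$ Use $1/(1-a)=1+\ldots+a^{N-1}+a^N/(1-a)$ and induction on the expression.
This gives $H=P_N+H_N$, where $P_N\ge0$ is a Laurent polynomial, $H_N\in\cE$,
and $H_N(\zeta)\to0$. As the coefficients are integers, $P\le P_N$ for
large~$N$. For $\cT^+$, take constant terms in this decomposition.

$(b)$ Sort the terms of $R$ by the first variable $v_i$ with a nonzero exponent,
and by the sign of that exponent. The sum of one group at $v=1$ is obtained by
setting $v_j=1$ for $j>i$, multiplying by $v_i^{\mp1}/(1-v_i^{\mp1})$, and
taking the constant term. This expression is valid for suitable $v_i$ near~$1$.

$(c)$ Use induction, with $AB-A'B'=(A-A')B+A'(B-B')$ and
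$\frac1{1-A}-\frac1{1-A'}=\frac{A-A'}{(1-A)(1-A')}$.

$(d)$ Write $\binom{\al_i}{\be_i}=\CT_{v_i}(1+v_i)^{\al_i}v_i^{-\be_i}$. The
sum over each free piece of $S$ becomes a product of geometric series.

$(e)$ With $g=1/(1-a)$, we have $1/(1-a+b)=(1-a-b)\,g^2/(1-b^2g^2)$.
\end{proof}

\subsection{Coins}
In the setting of Theorem~\ref{t:pos}, write $\equiv$ for congruence
modulo~$J$, and write $a\preceq b$ if $b-a\in\cT^++J$. Such inequalities can be
added, and multiplied by any element $\succeq0$. Congruent series have the same
value at~$\zeta$.

Call $a\in\cE$ a \emph{coin} if $0<a(\zeta)<1$ and $a+\bar a\equiv1$ for some
$\bar a\in\cE$. By Lemma~\ref{l:formal}$(a)$, every monomial which occurs in
some $K_i$ is a coin. A product of coins is a coin, since
$1-ab\equiv\bar a+a\bar b$. Each coin $a$ has the inverse $1/(1-\bar a)\in\cE$
modulo~$J$. Von Neumann's trick gives
$$
2\cdot\frac{a\bar a}{1-a^2-\bar a^2}\,\equiv\,1,
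$$
so $1/2$ is represented in~$\cE$. So is $1/m=2^{-j}/\bigl(1-(2^j-m)2^{-j}\bigr)$,
where $2^j\ge m$. Thus $\cT/J$ is a $\qq$-algebra, and every positive rational
is represented in~$\cE$. The rationals in $(0,1)$ are represented by coins, as
is the average of two coins.

Let $\cG\subset\cT/J$ be the multiplicative group of all quotients $r=a/b$ of
coins. Its elements are represented in~$\cE$. It contains the positive
rationals and, by the hypothesis on exponents, all Laurent monomials. For
$r=a/b\in\cG$ there are coins $p\equiv a/(a+b)$ and $q\equiv b/(a+b)$, and they
satisfy
\begin{equation}\label{e:pq}
p+q\equiv1,\qquad r\equiv p/q,\qquad (1+r)\,q\equiv1.
\end{equation}

\subsection{Ramanujan's series}
Put $\vartheta_j=(6j+1)\binom{2j}j^3$, so that
$\sum\vartheta_j256^{-j}=4/\pi$. The next identity allows us to divide by
$2n+1$ without introducing signs.

\begin{lemma}\label{l:ram}
We have $\ \sum_{j=0}^n\vartheta_j\,256^{n-j}=(2n+1)P_n$, where
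$$
P_n\,=\,\binom{2n}n\sum_{i,j=0}^n\binom{2i}i\binom{2j}j\binom{2n-i-j}{n-i}\,4^{2n-i-j}.
$$
\end{lemma}

\begin{proof}
Let $c_i=4^{-i}\binom{2i}i$, so that $2i\,c_i=(2i-1)c_{i-1}$, and let
$$
u(i,j)\,=\,[x^iy^j]\ \frac{(1-x)^{-1/2}(1-y)^{-1/2}}{1-x-y}\,.
$$
Both are zero at negative indices. We claim that
$$
(2i+1)\,u(i,j)-2(i+j+1)\,u(i-1,j)\,=\,(2j+1)\,c_ic_j\,.
$$
Indeed, the operator $a(i,j)\mapsto a(i,j)-a(i-1,j)-a(i,j-1)$ is injective on
arrays supported in~$\nn^2$. It sends $u(i,j)$ to $c_ic_j$, and hence sends
both sides to $c_j\bigl(c_i-(2j+1)c_{i-1}\bigr)$. Taking $(i,j)=(n,n-1)$, and
using $u(n,n)=2u(n,n-1)+c_n^2$, we get
$$
(2n+1)\,u(n,n)\,=\,8n\,u(n-1,n-1)+(6n+1)\,c_n^2\,.
$$
After multiplication by $4^{-n}c_n$, this telescopes to
$(2n+1)4^{-n}c_nu(n,n)=\sum_{j\le n}\vartheta_j256^{-j}$. Finally,
$P_n=64^nc_nu(n,n)$.
\end{proof}

\begin{lemma}\label{l:bound}
There is an integer $C$, such that $r\preceq C$ for all $r\in\cG$ with
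$r(\zeta)<1$.
\end{lemma}

\begin{proof}
Take $p,q$ as in~\eqref{e:pq}. Then $p(\zeta)<1/2$, so the value of $pq$ at
$\zeta$ is less than~$1/4$. Let $D(u)=\sum\binom{2n}nu^n$, and let
$$
Y\,=\,\sum_{i>j}\binom{i+j}ip^iq^j\,=\,\CT_v\,\frac{v^{-1}}{(1-v^{-1})(1-pv-qv^{-1})}\,.
$$
We have $D(pq)\in\cT^+$ by Lemma~\ref{l:formal}$(d)$. Also $Y\in\cT^+$, since
the last expression is valid for $v$ slightly larger than~$1$. The series $Y$
counts walks with up steps $p$ and down steps $q$ which end at a positive
height. Considering the last step gives
$(1-p-q)Y=pD(pq)-\bigl(D(pq)-1\bigr)/2$. Hence $(1-2p)D(pq)\equiv1$.

Now put $S(u)=(1-4u)^2D(u)-1+6u=\sum_{m\ge2}s_mu^m$, where
\begin{equation}\label{e:sm}
s_m\,=\,\binom{2m}m-8\binom{2m-2}{m-1}+16\binom{2m-4}{m-2}\,=\,
\frac3{(2m-1)(2m-3)}\binom{2m}m.
\end{equation}
Since $1-4pq\equiv(1-2p)^2$, we obtain
\begin{equation}\label{e:S}
S(pq)\,\equiv\,(1-2p)^3-1+6pq\,\equiv\,6p^2q-2p^3.
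\end{equation}
If we knew that $S(pq)\succeq0$, we would be done. But $S$ has $\al=-5/2$, so
its coefficients are not in~$\cF$. We cancel their denominators instead, using
$$
\Gamma(u,\tau,\iota)\,=\,\sum_{m\ge2}\ \sum_{j=0}^{m-1}\ \sum_{l=0}^{m-2}\,
s_m\,\vartheta_j\,\vartheta_l\ u^{m-2}\,\tau^{j+l}\,\iota^{2m-3-j-l}.
$$
By the first formula in~\eqref{e:sm}, this is a signed sum of binomial series,
whose majorants converge for $u<1/4$, $\tau=1/256$, $\iota=1$. Substitute
$u=pq$, and substitute for $\tau$ a fixed element of $\cE$ congruent
to~$1/256$. By Lemma~\ref{l:formal}$(c,d)$, Lemma~\ref{l:ram} and the second
formula in~\eqref{e:sm},
$$
\Gamma(u,\tau,1)\,\equiv\,\Gamma(u,\tau,256\tau)\,=\,
3\sum_{m\ge2}\binom{2m}mP_{m-1}P_{m-2}\,u^{m-2}\tau^{2m-3}.
$$
The majorant of $P_n$ is at most $4\cdot256^n$, so the right side is
in~$\cT^+$. Therefore $\Gamma(u,\tau,1)\succeq0$.

Let $\sigma=\sum_j\vartheta_j\tau^j$. Completing the sums over $j$ and $l$, we
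have
$$
u^2\,\Gamma(u,\tau,1)\,=\,\sigma^2S(u)-u^2E_++u^2E_-\,.
$$
Here $E_+$ and $E_-$ are binomial series in $u,\tau$, summed over $j\ge m$ or
$l\ge m-1$; they come from the positive and the negative terms in~\eqref{e:sm}.
The majorant of $E_-$ converges even at $(u,\tau)=(1/2,1/256)$, since its terms
there are $O\bigl(2^m(j+1)(l+1)4^{-j-l}\bigr)$ with $j+l\ge m-1$. Also
$u\preceq1/2$, because $1-2pq\equiv p^2+q^2$. By Lemma~\ref{l:formal}$(b,c,d)$,
we conclude that $E_-$ is $\preceq$ the value of its majorant at $(1/2,1/256)$,
a rational number. The same argument bounds~$\sigma^2$. So
$$
E_-\preceq C_1\qquad\text{and}\qquad 1\preceq\sigma^2\preceq C_1,
$$
for an integer $C_1$ which does not depend on~$r$. With~\eqref{e:S}, this gives
$$
2p^3\,\preceq\,2\sigma^2p^3\,\preceq\,6\sigma^2p^2q+C_1p^2q^2\,\preceq\,7C_1\,p^2q.
$$
It remains to multiply by $1/(2p^2q)\in\cG$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pos}}
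Call $H\in\cT$ \emph{sharp} if $s\preceq H\preceq s'$ for all rationals
$s<H(\zeta)<s'$. Sharp elements form a subring: for products, first add
integers to make both values positive. We show that every element of $\cT$ is
sharp, which implies the theorem.

Let $r\in\cG$, $r(\zeta)<1$, and $N\ge2$. The polynomial $X^N-NX+N$ is positive
on $[0,\infty)$. By P\'olya's theorem~\cite[$\S$2.24]{HLP}, its product with
some power of $1+X$ has nonnegative coefficients. By~\eqref{e:pq}, we get
$r^N-Nr+N\succeq0$. Lemma~\ref{l:bound} applied to $r^N$ now gives
$r\preceq1+C/N$. Rescaling by positive rationals, we obtain $r\preceq s'$ for
all $r\in\cG$ and all rationals $s'>r(\zeta)$. The lower bounds follow from the
upper bounds for~$1/r$. So all Laurent monomials are sharp.

Let $a\in\cE$ be sharp, with $a(\zeta)<1$. Multiplying $s\preceq1-a\preceq s'$
by $1/(1-a)\succeq0$ shows that $1/(1-a)$ is sharp. By induction, every element
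of $\cE$ is sharp.

By Lemma~\ref{l:formal}$(a)$, each $H\in\cT^+$ is $\succeq$ its finite partial
sums, so it satisfies the required lower bounds. For the upper bounds, write
$H=\CT_vR(z,v,v^{-1})$, where $R$ has no negative powers of its second and
third groups of arguments. We may assume that $v^*$ is rational. Take
$a_i,b_i\in\cE$ with $a_i\equiv v_i^*$ and $b_i\equiv1/v_i^*$. The expression
$R'=R(z,av,bv^{-1})$ is valid at $(\zeta,1)$. A constant term uses $v_i$ and
$v_i^{-1}$ equally often, so
$$
\CT_vR'\,=\,\CT_vR(z,abv,v^{-1})\,\equiv\,H
$$
by Lemma~\ref{l:formal}$(c)$. By Lemma~\ref{l:formal}$(b)$, we have
$H\equiv R'|_{v=1}-H'$ with $H'\in\cT^+$. The first term is sharp, and the
lower bounds for $H'$ give the upper bounds for~$H$. \qed

\section{Admissible functions are constant terms}\label{s:model}

\noindent
In this section and the next, $F$ is admissible, with $e=2^k$ and $\rho<1$. We
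construct a positive denominator with the same singularity as~$F$, and then
find a numerator for it.

\subsection{The denominator}\label{ss:den}
Like every real number field, $\qq(\rho)$ is generated by a Pisot number
$\theta>1$. Put $\kappa=1/\theta$. By the theorem of Bertrand and
Schmidt~\cite{Ber,Sch}, every number in $\qq(\theta)\cap[0,1)$ has the form
$\sum_{j\ge1}d_j\kappa^j$, where the integers $0\le d_j<\theta$ are eventually
periodic.

The $L$-sections of $F$ are admissible with the same $e$ and~$\al$, and have
radius of convergence $\rho^L\in\qq(\theta)$. It suffices to treat these
sections. So we keep $\theta$ fixed, and assume from now on that $\rho$ is
sufficiently small. Expanding the fractional part of $\kappa/\rho$, we get a
series $\vp\in\nn[[w]]$ with
$$
\vp(0)=\lfloor\kappa/\rho\rfloor\ge2,\qquad \rho\,\vp(\kappa)=\kappa,\qquad
\rho\,\vp'(\kappa)<1.
$$
The last inequality holds because $\vp'(\kappa)$ is bounded in terms
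of~$\theta$. Expanding $1/4-\kappa^N-\kappa^{N+1}$ for a large~$N$, we get a
series $\eta\in w\,\nn[[w]]$ with two consecutive nonzero coefficients and
$\eta(\kappa)=1/4$. Both series have eventually periodic coefficients, so they
are given by expressions valid at~$\kappa$.

Let $a=e\al+1$, which is a nonnegative integer by admissibility, and let
$s=k+a$. Note that $s\ge1$. Define
$$
z=(x,w,y_1,\ldots,y_k),\qquad \zeta=(\rho,\kappa,\tfrac12,\ldots,\tfrac12),
$$
and use the abbreviation $y_0=2\eta(w)$. Let $Q_i=1-K_i$, where
$$
K_0=\frac{x\,\vp(w)}w\,,\qquad
K_i=\frac{\eta(w)\,y_{i-1}(1+2y_i)^2}{y_i}\ \ (1\le i\le k),\qquad
K_i=2y_k\ \ (k<i\le s).
$$
All $K_i(\zeta)=1$. If we decrease $x,w,y_1,\ldots,y_k$ in turn, each by much
less than the one before, we reach points arbitrarily close to $\zeta$ where
all $K_i<1$. We always expand $1/Q_i$ as a geometric series at such a point.

\begin{lemma}\label{l:rep}
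There is a series $H(z)$, tight at $\zeta$, such that $H(\zeta)>0$ and
$$
F(x)\,=\,\CT_{w,y}\ \frac{H}{Q_0Q_1\cdots Q_s}\,.
$$
\end{lemma}

\subsection{The curve}\label{ss:curve}
Let $q_0,\ldots,q_k\in\zz[z]$ be obtained from $wQ_0,y_1Q_1,\ldots,y_kQ_k$ by
multiplication with $(1-w^N)^2$, where $N$ is a common period of $\vp$
and~$\eta$. Let $X$ be their common zero set in the open unit polydisc, and let
$\Delta$ be the closed polydisc with radii~$\zeta$.

For $|x|\le\rho$, the map $w\mapsto x\vp(w)$ is a contraction of the disc
$|w|\le\kappa$. Its fixed point $w(x)$ is holomorphic near $|x|\le\rho$, and
equals $\kappa$ only at $x=\rho$. For $x\ne\rho$ we thus have $|\eta(w)|<1/4$,
by the assumption on consecutive coefficients. For $|c|<1/8$, the equation
$y=c(1+2y)^2$ has exactly one root with $|y|\le1/2$, and this root is simple.
Hence $x$ maps $X\cap\Delta$ homeomorphically onto the disc $|x|\le\rho$, and
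is a local coordinate on $X$ at all these points except possibly~$\zeta$. The
functions $w(x)$ and $y_i(x)$ are algebraic, and lie in $x\,\nn[[x]]$.

Put $t=(1-x/\rho)^{1/e}$. On $X$ we have
$$
\Bigl(\frac{1-2y_i}{1+2y_i}\Bigr)^2\,=\,1-8\,\eta(w)\,y_{i-1}\qquad(1\le i\le k).
$$
By induction on $i=0,\ldots,k$, the function $1-2y_i$ is a convergent series in
$t$ of order exactly $2^{k-i}$, with a positive leading coefficient.
At~$\zeta$, the Jacobian matrix of $q_0,\ldots,q_k$ with respect to the first
$k+1$ variables is triangular with nonzero diagonal. So the differentials
$dq_i$ are independent along all of $X\cap\Delta$, and $t$ is a local
coordinate on $X$ at~$\zeta$.

Let $\cH$ be the ring of series in $\zz[[x]]$ which extend holomorphically to a
neighborhood of $X\cap\Delta$ in~$X$. For the fixed point system $w=wK_0$,
$y_i=y_iK_i$ $(1\le i\le k)$, the determinant in~\eqref{e:good} is
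$$
\Theta\,=\,\bigl(1-x\vp'(w)\bigr)\prod_{i=1}^k\frac{1-2y_i}{1+2y_i}\,.
$$
It has order $e-1$ in~$t$, while $F$ has order $-e(\al+1)=-(e-1)-a$. Therefore,
\begin{equation}\label{e:h}
h\,:=\,F\,\Theta\,(1-2y_k)^a\,\in\,\cH\qquad\text{and}\qquad h(\zeta)>0.
\end{equation}
Our goal is to extend $h$ from $X$ to a tight series.

\subsection{Integer approximation}
Let $\cO$ be the ring of series in $\zz[[z]]$ which converge near~$\Delta$,
with the norm $\bigl\|\sum a_cz^c\bigr\|=\sum|a_c|\,\zeta^c$. All coordinates
of $\zeta$ are less than~$1$, and this is what makes rounding possible.

\begin{lemma}\label{l:round}
$(a)$ Every element of $\cH$ is the restriction to $X$ of an element of~$\cO$.

$(b)$ Let $P,P_1,\ldots,P_l\in\cO^{\,r}$. Suppose that $P$ is a linear
combination of the $P_i$ over $\zz[[z]]$, and also over the ring of holomorphic
germs at each point of~$\Delta$. Then $P$ is a limit in norm of linear
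combinations of the $P_i$ over~$\zz[z]$.
\end{lemma}

\begin{proof}
$(a)$ By Cartan's Theorem~B, there is a holomorphic extension $g$ to a slightly
larger open polydisc. We may replace its Taylor coefficients by their real
parts. Order the monomials by total degree, then by the exponent of~$x$, and
then lexicographically. The first terms of $q_0,q_1,\ldots,q_k$ are
$w,y_1,\ldots,y_k$. Going through the monomials in order, we can add to $g$ a
series $\sum g_iq_i$, with all coefficients of the $g_i$ in $[0,1)$, so that
every monomial other than a power of $x$ gets an integer coefficient. The $g_i$
converge in the unit polydisc. The powers of $x$ then have integer coefficients
as well, since $w(x)$, $y_i(x)$ and the restriction to $X$ lie in $\zz[[x]]$.

$(b)$ Write $P=\sum g_i^\circ P_i$ with $g_i^\circ\in\zz[[z]]$. By Theorem~B,
we also have $P=\sum g_iP_i$, where the $g_i$ have real coefficients and
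converge near~$\Delta$. The difference $g-g^\circ$ is a formal relation among
the~$P_i$. By flatness of completion and Cartan's Theorem~A, formal relations
are generated by relations which are holomorphic near~$\Delta$. So for
every~$N$, we can choose $g$ to agree with $g^\circ$ in degrees below~$N$.
Rounding the other coefficients to integers changes each $g_i$ by at most
$\sum_{|c|\ge N}\zeta^c$ in norm, and this tends to~$0$. Finally, truncate the
rounded series.
\end{proof}

\subsection{Proof of Lemma~\ref{l:rep}}
\emph{Step 1: nonsingular equations for $h$.} Let $\mathcal A$ be the integral
closure of the ring $\zz[x,w(x),y(x),h]$ in its field of fractions. Since $F$
is algebraic, $\mathcal A$ is a finitely generated normal domain of
dimension~$2$. It lies in~$\cH$, because $\zz[[x]]$ and the rings of
holomorphic germs on a smooth curve are integrally closed. Choose generators
$h_1=h,h_2,\ldots,h_r$ of $\mathcal A$ over $\zz[z]$, and write
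$\mathcal A=\zz[z,T_1,\ldots,T_r]/\mathcal I$. By Lemma~\ref{l:round}$(a)$,
each $h_j$ is the restriction of some $V_j\in\cO$. Consider the vectors
$$
(\nabla_TE)\bigl(z,V(z)\bigr)\,\in\,\cO^{\,r},
$$
where $E$ runs over a finite generating set of $\mathcal I$ which includes all
$q_iT_j$. We claim that they generate the whole free module, both over
$\zz[[z]]$ and at each point of~$\Delta$.

At points outside $X$, the gradients of the $q_iT_j$ suffice. Next, a point of
$X\cap\Delta$ gives a point of the curve defined by $\mathcal I$
over~$\mathbb C$, and this curve is smooth by normality. Its tangent line there
is spanned by the derivative of $(z,h_1,\ldots,h_r)$ in a local coordinate
on~$X$. So the tangent line projects injectively to the $z$-space, which means
that the gradients span~$\mathbb C^r$.

Finally, let $p$ be a prime, and let $\mathfrak m\subset\mathcal A$ be the
preimage of $(p,x)\subset\zz[[x]]$. Since $\mathcal A$ is normal and excellent,
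its completion at $\mathfrak m$ is a domain~\cite[$\S$32]{Mat}, of dimension at
most~$2$. It maps onto $\zz_p[[x]]$, so this map is an isomorphism. Hence $p$
and $x$ span $\mathfrak m/\mathfrak m^2$, and the gradients at $z=0$ span
$\mathbb F_p^r$. As this holds for all~$p$, they generate $\zz^r$ at $z=0$, and
therefore generate $\zz[[z]]^r$. This proves the claim.

\smallskip\noindent
\emph{Step 2: a contraction.} Apply Lemma~\ref{l:round}$(b)$ to the standard
basis vectors. We get $E_1,\ldots,E_r\in\mathcal I$ with
$$
\sum_l\Bigl\|\frac{\partial E_j}{\partial T_l}(z,V)-\de_{jl}\Bigr\|\,<\,\frac13
\qquad\text{for all } j.
$$
The series $E_j(z,V)$ vanishes on $X$ near~$\Delta$. So it lies in the ideal
$(q_0,\ldots,q_k)$ at each point of~$\Delta$, and also over $\zz[[z]]$, where
the quotient by this ideal is $\zz[[x]]$. By Lemma~\ref{l:round}$(b)$ again, we
can make $\|E_j(z,V)\|$ arbitrarily small by subtracting from $E_j$ an element
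of $\sum q_i\,\zz[z]$. This does not change the derivatives of $E_j$ in~$T$.

Let $V^\circ\in\zz[z]^r$ be a sufficiently long truncation of~$V$, and define
$$
\Phi_j(z,T)\,=\,T_j-E_j(z,V^\circ+T)\,\in\,\zz[z,T].
$$
For $\de\le1$, the sum of absolute values of the terms of $\Phi_j$ at the point
$(\zeta,\de,\ldots,\de)$ is at most
$$
\|E_j(z,V^\circ)\|+\de/3+C\de^2,
$$
where $C$ depends neither on the truncation nor on the subtraction above. First
fix $\de<1$ with $C\de<1/3$. Then make these two choices so that
$\|E_j(z,V^\circ)\|<\de/3$ and $\|V_j-V_j^\circ\|<\de$. The sum of absolute
values is now less than~$\de$. By Lemma~\ref{l:formal}$(e)$, the power series
$$
H(z)\,=\,\CT_T\ \frac{(V_1^\circ+T_1)\,\det(I-\partial_T\Phi)}{\prod_j(1-\Phi_j/T_j)}
$$
is tight at~$\zeta$. For $z\in X\cap\Delta$, the fixed point of $\Phi$ in the
polydisc $|T_j|\le\de$ is $V(z)-V^\circ(z)$. So~\eqref{e:good} gives $H=h$ on
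$X\cap\Delta$. In particular, $H(\zeta)>0$.

\smallskip\noindent
\emph{Step 3: the constant term.} Apply~\eqref{e:good} in the variables $w,y$,
for small $x$, on a polydisc with radii as in $\S$\ref{ss:den}. By~\eqref{e:h},
$$
\CT_{w,y}\ \frac{H\,(1-2y_k)^{-a}}{Q_0\cdots Q_k}\,=\,
\frac{h}{\Theta\,(1-2y_k)^a}\,=\,F,
$$
as required. \qed

\section{Admissible functions are tile counting functions}\label{s:suf}

\noindent
We keep the notation of $\S$\ref{ss:den}. For $0\le j\le s$, let $\cT_j$ be the
ring of series in $x,w,y_1,\ldots,y_{\min(j,k)}$ which are tight at~$\zeta$.
For $H\in\cT_j$, define
$$
\<H\>_j\,=\,\CT_{w,y}\ \frac H{Q_0\cdots Q_j}\,.
$$
We identify a series in $x$ with the sequence of its coefficients of $x^n$,
$n\ge0$.

\begin{lemma}\label{l:suf}
Let $1\le j\le s$, $H\in\cT_j$ and $H(\zeta)>0$. Then $\<H\>_j$ is eventually
in~$\cF$.
\end{lemma}

Note that if $R(x,v)$ is an expression valid at some point, then
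$\CT_vR\in\cF$. To see this, replace each monomial in the expression by a new
variable, and apply Lemma~\ref{l:semi}. In particular, $\<H\>_j\in\cF$ for
$H\in\cT_j^+$. By Theorem~\ref{t:pos}, what remains is to control the terms
which come from the ideal.

\subsection{Terms in the ideal}

\begin{lemma}\label{l:ideal}
$(a)$ For $H\in\cT_0$, the series $\<H\>_0$ is tight at~$\rho$.

$(b)$ If $j\ge1$ and $H$ lies in the ideal $(Q_0,\ldots,Q_j)$ of $\cT_j$, then
$\<H\>_j=\<H'\>_{j-1}$ for some $H'\in\cT_{j-1}$.
\end{lemma}

\begin{proof}
$(a)$ Since $\rho\vp'(\kappa)<1$, we have $K_0(\rho,w)<1$ for $w$ slightly
larger than~$\kappa$.

$(b)$ We may assume that $H=Q_iH_1$. If $i>k$, take $H'=H_1$. Let $i\le k$, and
read $w$ for $y_i$ if $i=0$. Decreasing $y_i,y_{i+1},\ldots$ in turn makes
$K_{i+1},\ldots,K_j$ less than~$1$, while the earlier variables stay
at~$\zeta$. So
$$
H_2\,=\,\CT_{y_i,y_{i+1},\ldots}\ \frac{H_1}{Q_{i+1}\cdots Q_j}
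$$
is a tight series in the earlier variables. The factors $Q_0,\ldots,Q_{i-1}$
involve only these variables, and we can take $H'=H_2\,Q_i\cdots Q_{j-1}$.
\end{proof}

\subsection{Absorbing the errors}
A series tight at $\rho$ has coefficients exponentially smaller
than~$\rho^{-n}$. To absorb it, we place a geometric progression between it and
the main term.

\begin{lemma}\label{l:absorb}
If $E(x)$ is tight at $\rho$, then $\<1\>_1+E$ is eventually in~$\cF$.
\end{lemma}

\begin{proof}
We may assume that $E=-\CT_vR(x,v)$, where $R$ is valid at a point $(x^*,v^*)$
with $\rho<x^*<1$.

Let $G(w)=(1-16\eta^2)^{-1/2}$ if $k\ge1$, and $G(w)=(1-4\eta)^{-1}$ if $k=0$.
Then
$$
\<1\>_1\,=\,\CT_w\,\frac{G(w)}{Q_0}\,=\,\frac{G(w(x))}{1-x\vp'(w(x))}\,.
$$
This series diverges at $\rho$. Its coefficients are eventually positive, since
$\eta$ has two consecutive nonzero coefficients. Its coefficient of $x^L$ is
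the sum of at most $(L+1)^2$ products
$$
M\,=\,M_0M_1,\qquad M_0=[x^Lw^{-m}]\,K_0^L,\quad M_1=[w^m]\,\CT_yK_1^l,\qquad
0\le l\le m\le L.
$$
So we can fix $L\ge1$, $m$ and $l$ with $M>(x^*)^{-L}$.

Fix a residue class modulo $L$, and choose $r$ in it with $[x^r]\<1\>_1>0$.
Then $x^r=\mu_0\mu_1$, where the monomial $\mu_i$ occurs in a power of~$K_i$.
Put $a_0=M_0x^Lw^{-m}$ and $a_1=M_1w^m$. By Lemma~\ref{l:formal}$(a,c)$, we can
write $1/Q_i$ as $\mu_i/(1-a_i)$ plus an expression; for $l=0$, omit the factor
$1/(1-a_1)$. For $l\ge1$, use also
$$
\frac1{(1-a_0)(1-a_1)}\,=\,\frac1{1-a_0a_1}
\Bigl(1+\frac{a_0}{1-a_0}+\frac{a_1}{1-a_1}\Bigr).
$$
In both cases, $1/(Q_0Q_1)$ is $x^r/(1-Mx^L)$ plus an expression. Hence
\begin{equation}\label{e:a1}
[x^{Ln+r}]\,\<1\>_1-M^n\ \in\ \cF.
\end{equation}

Next, take a large $N$ and put $t^*=M^{-1/N}<1$. Choose integers $b\ge1$ and
$c_i$, with $(t^*)^b$ close to $x^*$ and $(t^*)^{c_i}$ close to~$v_i^*$. Then
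$bL<N$, and the expression $R(t^b,t^{c_1},t^{c_2},\ldots)$ is valid at~$t^*$. A
subexpression with value less than $1$ at $t^*$ contains only positive powers
of~$t$. By induction, the whole expression gives the Laurent expansion at $t=0$
of a rational function, say $\sum g(i)t^i$, and $g(i)=O(M^{i/N})$. Since
$bL<N$, Theorem~\ref{t:BS} shows that
\begin{equation}\label{e:a2}
M^n-g\bigl(b(Ln+r)\bigr)\quad\text{is eventually in }\cF.
\end{equation}
Finally, $g(bn)+[x^n]E$ is the sum of the coefficients $[x^iv^\ga]R$ over all
$(i,\ga)\ne(n,0)$ with $bi+\<c,\ga\>=bn$. By Lemma~\ref{l:semi},
\begin{equation}\label{e:a3}
g\bigl(b(Ln+r)\bigr)+[x^{Ln+r}]\,E\ \in\ \cF.
\end{equation}
Adding \eqref{e:a1}, \eqref{e:a2} and \eqref{e:a3} proves the lemma on each
residue class modulo~$L$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:suf}}
We use induction on~$j$. The series $K_0,\ldots,K_j$ satisfy the hypotheses of
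Theorem~\ref{t:pos}. Indeed, each has at least two monomials, counted with
multiplicity. Further, $K_0$ contains $x/w$, the series $K_1$ contains two
monomials with quotient~$w$, and for $1\le i\le\min(j,k)$ the series $K_i$
contains two monomials with quotient~$y_i$.

Choose $N$ with $\rho^N<H(\zeta)$, and apply Theorem~\ref{t:pos} to $H-x^N$. By
Lemma~\ref{l:ideal}$(b)$,
$$
\<H\>_j\,=\,\<H_+\>_j+\<x^N\>_j+\<H'\>_{j-1}\,,\qquad H_+\in\cT_j^+,\quad
H'\in\cT_{j-1}\,.
$$
The first term is in~$\cF$. For $j=1$, the sum of the other two is eventually
in $\cF$ by lemmas~\ref{l:ideal}$(a)$ and~\ref{l:absorb}.

Let $j\ge2$. Put $S_M=1+K_j+\ldots+K_j^{M-1}$ if $j>k$, and let $S_M$ be the
constant term of this sum in $y_j$ if $j\le k$. Then $S_M\in\cT_{j-1}$, and
$$
\<x^N\>_j+\<H'\>_{j-1}\,=\,\<x^NK_j^M\>_j+\<x^NS_M+H'\>_{j-1}\,.
$$
The first term on the right is in~$\cF$. In the two cases, $S_M(\zeta)$ equals
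$M$ and $\sum_{l<M}\binom{2l}l4^{-l}$, so it tends to infinity with~$M$. For
large $M$, the series $x^NS_M+H'$ is therefore positive at~$\zeta$, and the
second term is eventually in $\cF$ by induction. \qed

\subsection{Proof of Main Theorem~\ref{t:main}}
Necessity was proved in Section~\ref{s:nec}. For sufficiency, we may assume
that $F$ itself is admissible. It has integer coefficients and is not a
polynomial, so $\rho\le1$. If $\rho=1$, then $F$ is rational by Fatou's
theorem~\cite{Fat} on algebraic integer series with radius of convergence~$1$,
and Theorem~\ref{t:BS} applies. If $\rho<1$, pass to sections as in
$\S$\ref{ss:den}. By lemmas~\ref{l:rep} and~\ref{l:suf}, each section of $f$ is
eventually in~$\cF$. Since all values of $f$ lie in~$\nn$, we conclude that
$f\in\cF$. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The closest earlier results are Theorem~\ref{t:BS} and the results
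of~\cite{GP}. The Catalan conjecture is discussed further
in~\cite[$\S$5.2]{Mel}. Sums as in Lemma~\ref{l:semi} also arise in counting
words accepted by weakly unambiguous Parikh automata~\cite{BCKN}. Once signs
are allowed, binomial sums give all diagonals of rational functions~\cite{BLS},
and hence all algebraic GFs~\cite{Fur}.

\subsection{}
Banderier and Drmota~\cite{BD} proved that the critical exponents of
\emph{$\nn$-algebraic} GFs are dyadic. That class differs from ours, as it
contains the GF of the Catalan numbers. The chambers in Section~\ref{s:dyadic}
are modeled on Hepp's sector decomposition of Feynman integrals. The operators
$\Lambda_p$ are a standard tool for diagonals modulo~$p$, in a line of work
which starts with~\cite{Fur}. Their interpretation by differentials on a curve
is used in the proof of Christol's theorem by Speyer and Bridy, see~\cite{Bri}.

\subsection{}
The coins in Section~\ref{s:pos} come from the theory of \emph{Bernoulli
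factories}. Mossel and Peres~\cite{MP} used P\'olya's theorem to simulate
rational functions by finite automata. Lemma~\ref{l:bound} plays the role of
the simulation of $p\mapsto2p$ by Nacu and Peres~\cite{NaP}; the difficulty
here is that the simulation has to be a positive constant term. The passage
from this bound to Theorem~\ref{t:pos} is in the spirit of the Archimedean
Positivstellens\"atze of Krivine and Strassen.

\subsection{}
The series for $4/\pi$ is from~\cite{Ram}. Divisibility properties of its
partial sums, and of similar ones, are studied in~\cite{Sun,NiP}, and we claim
no novelty for Lemma~\ref{l:ram}. What matters for us is that the quotient has
no signs. The lemma also shows that the tile counting function
$\binom{2n+2}{n+1}P_n$ equals $\frac8\pi\,256^nC_n$ up to an exponentially
small relative error, while $256^nC_n\notin\cF$. Conjecture~11.2 in~\cite{GP}
says that no $f\in\cF$ satisfies $f(n)\sim C_n$. Corollary~\ref{c:exp} proves
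this only when $f$ has an algebraic GF.

\subsection{}
The use of normalization to get nonsingular equations for an algebraic series
is due to Artin and Mazur~\cite{AM}. Denef and Lipshitz~\cite{DL} used \'etale
equations to write algebraic series as diagonals. Rounding arguments as in
Lemma~\ref{l:round} go back to Harbater's work on convergent arithmetic power
series~\cite{Har}. In the proof of sufficiency, the algebraic equation for $F$
is needed only in Section~\ref{s:model}: Theorem~\ref{t:pos} and
Lemma~\ref{l:suf} allow transcendental numerators. We do not have a
classification of the transcendental members of~$\cF$.

\end{document}
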